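\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\fI}{\mathfrak{I}}

\begin{document}

\title[Integral Chow rings of complete quadrics]{Integral Chow rings of complete quadrics and of regular compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations over $\bz$ for the Chow ring of the variety of complete quadrics in any dimension, and more generally for the bundle of complete quadrics of a vector bundle on a smooth variety. We also give a presentation of the integral Chow ring of every projective regular compactification of a connected complex reductive group, with no prime inverted. Both presentations are built on a Rees algebra of the Chow ring of the flag variety. They are integral counterparts of the known descriptions of the rational cohomology of these varieties.
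\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$. The variety $Q$ of \emph{complete quadrics} is the closure of the set of nondegenerate quadrics $[q]$ in $\prod_{k=1}^{n}\bp(S^2\Lambda^kV^*)$, under the embedding $[q]\mapsto([\Lambda^kq])_k$. It is smooth, and its boundary consists of smooth divisors $E_1,\ldots,E_{n-1}$ with normal crossings. Let $G$ be a connected complex reductive group. A \emph{regular compactification} of $G$ is a complete $G\times G$-variety $X$, regular in the sense of \cite{bdp}, whose open orbit is $G$. The wonderful compactification of an adjoint group \cite{dp} is an example.

The Chow ring of $Q$ governs Schubert's enumerative calculus of quadrics. The rational cohomology ring of $Q$ was determined by De Concini, Goresky, MacPherson and Procesi \cite{dgmp}. For $X$ the rational cohomology, ordinary or equivariant, is described in \cite{dp2,bdp,br2,str,bj}. With integer coefficients, the Bia{\l}ynicki-Birula cells give an additive basis. Any single product can be computed by localization, or for $Q$ from Vainsencher's construction by blow-ups \cite{v}. To our knowledge, however, no presentation of either ring over $\bz$ was known in general. The recent work \cite{ggg} concerns compactifications built from arrangements of smooth subvarieties, whereas the loci of quadrics of bounded rank are singular.

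The purpose of this article is to give such presentations. In both cases each boundary stratum fibres over a partial flag variety. Pulling back classes along these fibrations and pushing them forward defines a ring homomorphism from an explicit Rees algebra $R$ to the Chow ring (see Lemma \ref{rees}). Algebras of this shape occur in the Stanley--Reisner systems of \cite{bdp}, and in the decompositions by descent sets of the equivariant cohomology \cite{str} and the equivariant $K$-ring \cite{u} of the wonderful compactification.

In Section 2 we prove that $R\to A^*(Q)$ is surjective and we find its kernel (see Theorem \ref{quad} and Corollary \ref{quadpt}). Let $y_1,\ldots,y_n$ be the Chern roots on the flag variety, let $h$ be the hyperplane class of $\bp(S^2V^*)$, and put $\ell_i=h-[E_1]-\cdots-[E_{i-1}]$. The theorem says that all relations follow from the identities
\[
\prod_{i\le k}(1+y_i)=\prod_{i\le k}(1+\ell_i-y_i),
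\]
which hold on $E_k$ for $k<n$ and on $Q$ for $k=n$. The proof is an induction on $n$, for which we let $V$ be a vector bundle over a smooth base. On the open orbit these identities are the twisted form of the relations in the Chow ring of $BO_n$, and our treatment of the discriminant follows the method used for that ring (see \cite{p}).

In Section 3 we show that the torus-equivariant Chow ring of a projective regular compactification $X$ is free over $R$, with the closures of the Bruhat cells as a basis, and we compute the products of the basis elements (see Theorem \ref{eq}). This gives a presentation of $A^*(X)$ in terms of the equivariant Schubert structure constants of the flag variety (see Theorem \ref{ord}). The main geometric input here is Brion's intersection formula \cite{br2}.

Section 4 is an appendix with the lemmas on degeneracy loci and blow-ups used in Section 2. We do not settle the corresponding problem for complete symmetric varieties in general.

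\subsection{Preliminaries on Chow rings}

Varieties are complex and quasi-projective, and projective bundles parametrize lines. We follow \cite{f} for Chow groups and \cite{eg} for their equivariant version. All coefficients are integers. If $Z$ is smooth and $D\subseteq Z$ is closed, then $A_*(D)$ is an $A^*(Z)$-module. A morphism $g:Z'\to Z$ of smooth varieties has a refined pull-back $g^!:A_*(D)\to A_*(g^{-1}D)$. The varieties $Q$ and $X$ above are paved by affine spaces when projective, so their Chow rings are also their integral cohomology rings.

Let $(D_\rho)$ be a finite family of smooth divisors with normal crossings in a smooth variety $Z$, and put $d_\rho=[D_\rho]$. For a set $\tau$ of indices let $Z_\tau=\bigcap_{\rho\in\tau}D_\rho$. We call $\tau$ a \emph{face} if $Z_\tau\ne\emptyset$. For faces $\kappa\subseteq\tau$ let $j_{\tau,\kappa}:Z_\tau\to Z_\kappa$ be the inclusion. Suppose we are given subrings $F_\tau$ of a commutative ring $F$, increasing with the face $\tau$, and ring homomorphisms $p_\tau^*:F_\tau\to A^*(Z_\tau)$ compatible with restriction.

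Let $x_\rho$ be indeterminates. We write $|m|$ for the support of an exponent vector $m$, and $x_\tau=x^{1_\tau}=\prod_{\rho\in\tau}x_\rho$. For a face $\kappa$ put
\begin{equation}\label{defR}
R^\kappa:=\bigoplus_m F_{\kappa\cup|m|}\,x^m,\qquad R:=R^\emptyset,
\end{equation}
where $m$ runs over the vectors for which $\kappa\cup|m|$ is a face. We multiply as with polynomials, all other monomials being zero. Define an additive map $\Phi_\kappa:R^\kappa\to A^*(Z_\kappa)$ by
\begin{equation}\label{defPhi}
\Phi_\kappa(fx^m):=(j_{\tau,\kappa})_*\big(p_\tau^*f\cdot d^{\,m-1_{\tau\setminus\kappa}}\big),\qquad\tau=\kappa\cup|m|,
\end{equation}
and put $\Phi:=\Phi_\emptyset$.

\begin{lemma}\label{rees}
Let $\kappa\subseteq\kappa'$ be faces.
\begin{enumerate}
\item[(i)] $\Phi_\kappa(a)|_{Z_{\kappa'}}=\Phi_{\kappa'}(a)$ for $a\in R^\kappa$.
\item[(ii)] $(j_{\kappa',\kappa})_*\Phi_{\kappa'}(a)=\Phi_\kappa(x_{\kappa'\setminus\kappa}\,a)$ for $a\in R^{\kappa'}$.
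\item[(iii)] $\Phi_\kappa$ is a ring homomorphism.
\end{enumerate}
The same holds for equivariant Chow rings.
\end{lemma}

\begin{proof}
For $\tau\supseteq\kappa$, the intersection of $Z_\tau$ and $Z_{\kappa'}$ in $Z_\kappa$ is $Z_{\tau\cup\kappa'}$. Its excess bundle is the sum of the $\co(D_\rho)$ for $\rho\in(\tau\cap\kappa')\setminus\kappa$. Hence (i) follows from the excess intersection formula \cite[Theorem 6.3]{f}. Part (ii) is immediate from \eqref{defPhi}.

For (iii), let $a=fx^m$ and $\tau=\kappa\cup|m|$. Write $a=x_{\tau\setminus\kappa}a'$ with $a'\in F_\tau[x_\rho:\rho\in\tau]$. By the projection formula, $\Phi_\tau(a'b)=\Phi_\tau(a')\Phi_\tau(b)$ for all $b$. Thus for $b\in R^\kappa$ we get from (i) and (ii)
\[
\Phi_\kappa(a)\Phi_\kappa(b)=(j_{\tau,\kappa})_*\big(\Phi_\tau(a')\Phi_\tau(b)\big)=(j_{\tau,\kappa})_*\Phi_\tau(a'b)=\Phi_\kappa(ab).\qedhere
\]
\end{proof}

\section{Chow ring of complete quadrics}

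In this section $V$ is a vector bundle of rank $n\ge1$ on a smooth variety $M$, and $A:=A^*(M)$. Let $\bp=\bp(S^2V^*)$, let $L=\co_\bp(1)$, and let $q:V\to V^*\otimes L$ be the universal form. Let $\Delta\subset\bp$ be the locus where $q$ is degenerate, and let $\pi:Q=Q(V)\to\bp$ be the bundle of complete quadrics.

Let $Fl$ be the bundle of flags $V=K_0\supset K_1\supset\cdots\supset K_n=0$, and put $y_i=c_1(K_{i-1}/K_i)$. For $I\subseteq\{1,\ldots,n-1\}$ let $Fl_I$ be the bundle of partial flags $(K_i)_{i\in I}$. Then $A^*(Fl_I)$ is the $A$-subalgebra of $A^*(Fl)$ generated by the Chern classes of the $K_i$ for $i\in I$.

We use the following classical facts (see \cite{v,l,dp}). They are $GL_n$-equivariant statements over a point, so they hold over $M$.

\begin{enumerate}
\item[(Q1)] The map $\pi$ is a composite of blow-ups along smooth centres lying over $\Delta$. The set $E:=\pi^{-1}(\Delta)$ is the union of smooth divisors $E_1,\ldots,E_{n-1}$ with normal crossings.
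\item[(Q2)] Zariski locally on $Q$ there are a trivialization of $L$, equations $s_k$ of the $E_k$, and a basis $v_1,\ldots,v_n$ of $V$, in which
\[
q=\mathrm{diag}(1,\,s_1,\,s_1s_2,\,\ldots,\,s_1\cdots s_{n-1}).
\]
On $E_k$ the spans of $v_{k+1},\ldots,v_n$ glue to a subbundle $K_k$ of $V$. These subbundles define maps $p_I:E_I:=\bigcap_{k\in I}E_k\to Fl_I$.
\item[(Q3)] The variety $E_I$ is the fibre product over $Fl_I$ of the bundles $Q(K_a/K_b)$, where $a<b$ run over the consecutive elements of $I\cup\{0,n\}$. The universal form of the factor $Q(K_a/K_b)$ takes values in $L(-E_1-\cdots-E_a)$, and its boundary divisors are cut out by $E_{a+1},\ldots,E_{b-1}$.
\end{enumerate}

We apply \S1.1 to the divisors $E_k$, with $F_I=A^*(Fl_I)[h]$. Here $h$ is an indeterminate which is sent to $c_1(L)$. We obtain a ring homomorphism
\[
\Phi:R=R(V)=\bigoplus_{m\in\mathbb{N}^{n-1}}A^*(Fl_{|m|})[h]\,x^m\longrightarrow A^*(Q).
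\]
All the rings $R^I$ are subrings of $A^*(Fl)[h,x_1,\ldots,x_{n-1}]$. We put $x_n=1$, and we ignore the indices $0$ and $n$ when they occur in $I$. Let $e_j$ be the $j$th elementary symmetric function. For $0\le a<b\le n$ put
\begin{gather*}
\ell_i:=h-x_1-\cdots-x_{i-1},\qquad y_i':=\ell_i-y_i,\\
\delta_j(a,b):=e_j(y_{a+1},\ldots,y_b)-e_j(y'_{a+1},\ldots,y'_b).
\end{gather*}

\begin{lemma}\label{member}
Both terms of $\delta_j(a,b)$ lie in $R^{\{a,b\}}$.
\end{lemma}

\begin{proof}
This is clear for the first term. In the second, the coefficient of $x^m$ does not change if we set $x_i=0$ for all $i<n$ outside $|m|$. Then $\ell_i=\ell_{i+1}$ for these $i$. So the coefficient is a polynomial in $h$ and the $y$'s which is symmetric in $y_i,y_{i+1}$ whenever $i\notin|m|\cup\{a,b\}$. It therefore lies in $F_{|m|\cup\{a,b\}}$.
\end{proof}

Since $x_kR^{\{k\}}$ is an ideal of $R$, Lemma \ref{member} shows that
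\begin{equation}\label{ideal}
\fI=\fI(V):=\sum_{1\le j\le k\le n}x_kR^{\{k\}}\,\delta_j(0,k)
\end{equation}
is an ideal of $R$. The formation of $R$ and of $R/\fI$ commutes with pull-back to another base, by the flag bundle formula.

\begin{theorem}\label{quad}
The homomorphism $\Phi$ induces an isomorphism of $A$-algebras
\[
R(V)/\fI(V)\simeq A^*(Q(V)).
\]
\end{theorem}

\begin{proof}
We use induction on $n$, for all bases $M$ at once. If $n=1$, then $Q=M$, $L=V^{\otimes2}$, $R=A[h]$ and $\fI=(h-2y_1)$, so the theorem holds. Let $n\ge2$. Denote the inclusions of $\Delta$ in $\bp$ and of $E$ in $Q$ by $\iota$ and $\epsilon$.

\medskip
\emph{Step 1: the strata.} Let $I\ne\emptyset$. In $R^I$ replace the polynomial variable $x_k$ by $\ell_{k+1}=\ell_k-x_k$, for each $k\in I$. This identifies $R^I$ with the tensor product over $A^*(Fl_I)$ of the rings $R(K_a/K_b)$, where $a<b$ are as in (Q3). In the factor $R(K_a/K_b)$ the role of $h$ is played by $\ell_{a+1}$. By (Q3) and flat base change, $\Phi_I$ is the product of the maps $\Phi$ of the factors. We apply the induction hypothesis to one factor at a time, taking the product of the earlier factors as the base. It follows that $\Phi_I$ is surjective, and that its kernel is generated by the ideals $\fI(K_a/K_b)$.

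In particular, for $k<n$,
\begin{equation}\label{kerk}
\ker\Phi_{\{k\}}=\sum_jR^{\{k\}}\delta_j(0,k)+\sum_{i<k,\ j}x_iR^{\{i,k\}}\delta_j(0,i)+\sum_{i>k,\ j}x_iR^{\{k,i\}}\delta_j(k,i).
\end{equation}
We claim that
\begin{equation}\label{claim1}
x_k\ker\Phi_{\{k\}}\subseteq\fI.
\end{equation}
For $i\neq k$ we have $x_ix_kR^{\{i,k\}}\subseteq x_iR^{\{i\}}\cap x_kR^{\{k\}}$. This takes care of the first two sums in \eqref{kerk}. For the third, put $C_{ab}=\prod_{a<r\le b}(1+ty_r)$ and $C'_{ab}=\prod_{a<r\le b}(1+ty'_r)$. Then
\[
C_{0k}(C_{ki}-C'_{ki})=(C_{0i}-C'_{0i})-(C_{0k}-C'_{0k})C'_{ki}
\]
in $R^{\{k,i\}}[[t]]$, and $C_{0k}$ is invertible there. So $\delta_j(k,i)$ lies in the ideal of $R^{\{k,i\}}$ generated by the elements $\delta_r(0,i)$ and $\delta_r(0,k)$. This proves \eqref{claim1}.

\medskip
\emph{Step 2: the boundary.} We have $R=A[h]\oplus J$, where $J=\sum_{k<n}x_kR^{\{k\}}$ is the sum of the terms with $m\ne0$. Pushing forward to $E$ instead of $Q$ in \eqref{defPhi} defines a map $\Psi:J\to A_*(E)$ with $\epsilon_*\Psi=\Phi|_J$. For $a\in R^{\{k\}}$, the class $\Psi(x_ka)$ is the push-forward of $\Phi_{\{k\}}(a)$. Hence $\Psi$ is $R$-linear by Lemma \ref{rees}, and surjective by Step 1.

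Now $A[h]$ surjects onto the Chow ring of $Q\setminus E=\bp\setminus\Delta$. By the localization sequence, $\Phi$ is surjective.

We next show that
\begin{equation}\label{claim2}
\ker\Psi\subseteq\fI.
\end{equation}
The sequence
\[
\bigoplus_{k<l}A_*(E_k\cap E_l)\to\bigoplus_kA_*(E_k)\to A_*(E)\to0
\]
is exact, because it is exact for cycles and every subvariety of $E$ lies in some $E_k$. Let $\sum x_ka_k\in\ker\Psi$, with $a_k\in R^{\{k\}}$. Then the family $(\Phi_{\{k\}}(a_k))_k$ comes from classes on the $E_k\cap E_l$. By Step 1 these classes have the form $\Phi_{\{k,l\}}(b_{kl})$. Replacing the pair $(a_k,a_l)$ by $(a_k-x_lb_{kl},\,a_l+x_kb_{kl})$ leaves $\sum x_ka_k$ unchanged. By Lemma \ref{rees}(ii) we may thus assume that $\Phi_{\{k\}}(a_k)=0$ for every $k$. Then \eqref{claim2} follows from \eqref{claim1}.

\medskip
\emph{Step 3: the discriminant.} Let $p:\bp(V)\to M$ be the projection, and let $\zeta=c_1(\co(1))$ on $\bp(V)$. There is an exact sequence
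\begin{equation}\label{ses}
0\to S^2(V/\co(-1))^*\to S^2V^*\to V^*\otimes\co(1)\to0.
\end{equation}
Hence the zero scheme of $\co(-1)\to V\xrightarrow{q}V^*\otimes L$ in $\bp\times_M\bp(V)$ is the projective bundle $\widetilde\Delta=\bp(S^2(V/\co(-1))^*)$ over $\bp(V)$. It has the expected codimension $n$. So the class $z_j:=z_j(q)\in A_*(\Delta)$ defined in \eqref{defz} is the push-forward of $\zeta^{j-1}\cap[\widetilde\Delta]$.

The fibre of $\widetilde\Delta\to\Delta$ over any point is a projective space over the residue field. Thus every subvariety of $\Delta$ is the birational image of a subvariety of $\widetilde\Delta$, and $A_*(\widetilde\Delta)\to A_*(\Delta)$ is surjective. Since $A^*(\widetilde\Delta)$ is generated over $A$ by $h$ and $\zeta$, we conclude that
\begin{equation}\label{gen}
A_*(\Delta)=\sum_{j\ge1}A[h]\,z_j.
\end{equation}
Define $c_j\in A[h]$ by
\[
1+\sum_{j\ge1}c_jt^j=\prod_{i=1}^n\frac{1+t(h-y_i)}{1+ty_i}.
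\]
By \eqref{pushz}, $\iota_*z_j$ is the image of $c_j$ in $A^*(\bp)$.

\medskip
\emph{Step 4: the pull-back of $z_j$.} On $Q$ we regard $V$ as a subsheaf of $V^*\otimes L$ by means of $q$. Inside their common sheaf of rational sections put
\[
V_k:=(V^*\otimes L)\cap V(E_1+\cdots+E_k),\qquad0\le k\le n-1.
\]
(Similar chains of modifications appear in \cite{k}.) By (Q2), $V_k$ has the local basis $v_i/(s_1\cdots s_{\min(k,i-1)})$, $1\le i\le n$. Thus $V_0=V$ and $V_{n-1}=V^*\otimes L$, and $\pi^*q$ is the composite of the inclusions $\varphi_k:V_{k-1}\to V_k$. Locally $\varphi_k$ is diagonal, with $k$ entries $1$ and $n-k$ entries $s_k$. The inclusion $V_{k-1}\subseteq V(E_1+\cdots+E_{k-1})$ identifies the kernel of $\varphi_k|_{E_k}$ with $K_k(E_1+\cdots+E_{k-1})$. Lemma \ref{elem} therefore gives $z(\varphi_k)=\Psi(\Theta_k-1)$, where
\[
\Theta_k:=\prod_{i>k}\frac{1+t(y_i+x_1+\cdots+x_k)}{1+t(y_i+x_1+\cdots+x_{k-1})}\in1+x_kR^{\{k\}}[[t]].
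\]
We claim that $z(\varphi_k\cdots\varphi_1)=\Psi(\Theta_1\cdots\Theta_k-1)$. If this holds for $k-1$, then $c_t(V_{k-1}-V)=\Phi(\Theta_1\cdots\Theta_{k-1})$ by \eqref{pushz}. It then holds for $k$, by Lemma \ref{mult} and the $R$-linearity of $\Psi$. The full product telescopes:
\[
\Theta_1\cdots\Theta_{n-1}=\prod_{i=1}^n\frac{1+t(h-y'_i)}{1+ty_i}=:1+\sum_{j\ge1}\theta_jt^j,\qquad\theta_j\in J.
\]
We have shown that
\begin{equation}\label{pull}
\pi^!z_j=\Psi(\theta_j)\quad\text{in }A_*(E).
\end{equation}

\medskip
\emph{Step 5: the inclusion $\fI\subseteq\ker\Phi$.} We have
\[
e_j(h-y_1,\ldots,h-y_n)-e_j(h-y_1',\ldots,h-y_n')=\sum_{i=1}^j(-1)^i\binom{n-i}{j-i}h^{j-i}\delta_i(0,n).
\]
This system is triangular with diagonal entries $\pm1$, and $\prod(1+ty_i)$ is invertible in $A[[t]]$. Hence the elements $c_j-\theta_j$ generate the same ideal of $R$ as the elements $\delta_j(0,n)$. By \eqref{pull},
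\[
\Phi(c_j-\theta_j)=\pi^*\iota_*z_j-\epsilon_*\pi^!z_j=0.
\]
The terms of \eqref{ideal} with $k<n$ lie in $\ker\Phi$ by \eqref{kerk} and Lemma \ref{rees}(ii). So $\fI\subseteq\ker\Phi$.

\medskip
\emph{Step 6: the inclusion $\ker\Phi\subseteq\fI$.} We have $A^*(\bp)=A[h]/(P)$, where $P=\prod_{i\le j}(h-y_i-y_j)$. We first show that $P\in\fI$. By \eqref{ses},
\[
P=P'\cdot\prod_i(h-y_i+\zeta)\quad\text{in }A^*(\bp(V))[h],
\]
where $P'$ is the relation defining $A^*(\widetilde\Delta)$. Write $\zeta^{n-1}P'=\sum_jg_j\zeta^{j-1}$ with $g_j\in A[h]$. Since $P'$ vanishes on $\widetilde\Delta$, we have $\sum g_jz_j=0$. By \eqref{pull} and \eqref{claim2}, $\sum g_j\theta_j\in\fI$, and so $\sum g_jc_j\in\fI$ by Step 5. On the other hand, \eqref{segre} gives
\[
\sum_jg_jc_j=p_*\Big(\zeta^{n-1}P'\prod_i(h-y_i+\zeta)\Big)=p_*(\zeta^{n-1}P)=P
\]
in $A[h]$. Hence $P\in\fI$.

Now let $a+b\in\ker\Phi$, with $a\in A[h]$ and $b\in J$. By (Q1) and Lemma \ref{blow}, there is $z\in A_*(\Delta)$ such that $\iota_*z$ is the image of $a$ in $A^*(\bp)$ and $\Psi(b)=-\pi^!z$. By \eqref{gen} we can write $z=\sum f_jz_j$ with $f_j\in A[h]$. Then
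\[
a+b=\Big(a-\sum f_jc_j\Big)+\Big(b+\sum f_j\theta_j\Big)+\sum f_j(c_j-\theta_j).
\]
The first term is a multiple of $P$. The second lies in $\ker\Psi$ by \eqref{pull}, hence in $\fI$ by \eqref{claim2}. The third lies in $\fI$ by Step 5. This completes the proof.
\end{proof}

We now make the presentation explicit when $M$ is a point. For $w\in S_n$ let $\sigma_w\in A^*(Fl)$ be the Schubert polynomial of $w$ in $y_1,\ldots,y_n$. Let $D(w)$ be the descent set of $w$, and write $\sigma_u\sigma_v=\sum_wa_{uv}^w\sigma_w$. Put $\rho_w:=x_{D(w)}\sigma_w$.

\begin{corollary}\label{quadpt}
The integral cohomology ring of the variety of complete quadrics in $\bp^{n-1}$ is generated by $h$, $x_1,\ldots,x_{n-1}$ and the $\rho_w$, $w\in S_n$. A complete set of relations is the following:
\begin{enumerate}
\item[(i)] $\rho_1=1$ and $\displaystyle\rho_u\rho_v=\sum_{D(w)\subseteq D(u)\cup D(v)}a_{uv}^w\,\frac{x_{D(u)}x_{D(v)}}{x_{D(w)}}\,\rho_w$ for $u,v\in S_n$;
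\item[(ii)] $x_k\sigma_w\,\delta_j(0,k)=0$ for $1\le j\le k\le n$ and $D(w)\subseteq\{k\}$, the left side being expanded in the $\rho_v$ over $\bz[h,x_1,\ldots,x_{n-1}]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The $\sigma_w$ with $D(w)\subseteq I$ form a basis of $A^*(Fl_I)$. Hence the $\rho_w$ form a basis of $R$ over $\bz[h,x_1,\ldots,x_{n-1}]$, and (i) is its multiplication table. The ring $F_{I\cup\{k\}}$ is generated by its subrings $F_I$ and $F_{\{k\}}$. So the $R$-module $R^{\{k\}}$ is generated by the $\sigma_w$ with $D(w)\subseteq\{k\}$, and the elements in (ii) generate $\fI$.
\end{proof}

\begin{example}
Let $n=3$, and put $\mu=\ell_1$ and $\nu=\ell_1+\ell_2$. The relation of degree one is $\ell_1+\ell_2+\ell_3=0$, which gives $x_1=2\mu-\nu$ and $x_2=2\nu-\mu$. In degree two there are two further generators, $a=x_1y_1$ and $b=x_2(y_1+y_2)$, and three relations:
\[
2a=2\mu^2-\mu\nu,\qquad2b=2\nu^2-\mu\nu,\qquad a+b=\mu^2-\mu\nu+\nu^2.
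\]
The last one comes from $\delta_2(0,3)$. It follows from the other two over $\mathbb{Q}$, but not over $\bz$. We see that $A^2(Q)$ is free with basis $\mu^2,\nu^2,a$, and that $\mu\nu$ is divisible by $2$.
\end{example}

\section{Chow ring of regular compactifications}

In this section $X$ is a projective regular compactification of $G$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $\alpha_i$ be the simple roots, $s_i$ the simple reflections, and $W$ the Weyl group, with length function $l$. Put $D(w)=\{i:w\alpha_i<0\}$. We write $v\doteq v_1\cdots v_m$ if $v=v_1\cdots v_m$ and $l(v)=\sum l(v_i)$. For a set $I$ of indices, $P_I\supseteq B$ is the parabolic subgroup whose Levi subgroup has the simple roots $\alpha_i$, $i\notin I$.

We need the following results of \cite{br2} (Propositions A1 and A2, and Theorem 2.1), stated in our conventions.

\begin{enumerate}
\item[(X1)] The boundary divisors $D_\rho$ of $X$ correspond to the rays of a smooth fan which subdivides the dominant chamber, and the faces are the cones of this fan. If $v_\rho$ is the primitive vector of $\rho$, then $\lim_{u\to\infty}v_\rho(u)$ lies in the open orbit of $D_\rho$. The toric variety of these limits, multiplied by $U^-$ on the left and $U$ on the right, is an open chart of $X$ which meets every orbit.
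\item[(X2)] For a cone $\tau$ let $I(\tau)$ be the set of $i$ such that $\alpha_i$ is not identically zero on $\tau$. There are compatible $G\times G$-equivariant fibrations $p_\tau:X_\tau\to G/P_{I(\tau)}$ with smooth connected fibres, where $1\times G$ acts trivially on the base.
\item[(X3)] The closed orbits are the $X_\kappa\simeq G/B\times B^-\backslash G$, for the maximal cones $\kappa$. They contain all the $T\times T$-fixed points.
\item[(X4)] The closure $X^v$ of $B^-vB$ in $X$ meets each closed orbit properly and with multiplicities one. The components of the intersection are $\overline{B^-aB}/B\times B^-\backslash\overline{B^-bB}$, where $v\doteq ab$.
\end{enumerate}

Let $H=A^*(G/B)$, with basis $\sigma_w=[\overline{B^-wB}/B]$. The subring $A^*(G/P_I)$ is spanned by the $\sigma_w$ with $D(w)\subseteq I$. We apply \S1.1 with $F_\tau=A^*(G/P_{I(\tau)})$, equivariantly for the right action of $T$. Let $\cp$ be the Stanley--Reisner ring of the fan, in the variables $x_\rho$. We obtain a subring
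\[
R=\bigoplus_{m}\ \bigoplus_{D(w)\subseteq I(|m|)}\bz\,\sigma_wx^m\ \subseteq\ H\otimes\cp
\]
and a ring homomorphism $\Phi:R\to A^*_T(X)$. Put $\eta_v:=[X^v]\in A_T^*(X)$. For a character $\chi$ of $T$ put
\[
\ell(\chi):=\sum_\rho\langle\chi,v_\rho\rangle x_\rho\in\cp,\qquad\bar\chi:=\sum_i\langle\chi,\alpha_i^\vee\rangle\sigma_{s_i}\in H.
\]
Let $S$ be the symmetric algebra over $\bz$ of the character group of $T$. Let $\vartheta:S\to H\otimes\cp$ be the ring homomorphism with $\vartheta(\chi)=\ell(\chi)-\bar\chi$.

Next consider $\cH:=A^*_{T\times T}(G)=A_T^*(G/B)=A_T^*(B^-\backslash G)$ and the classes $\xi_w=[\overline{B^-wB}]$. The rational function $f_\chi$ on $G$ defined by $f_\chi(u^-tu)=\chi(t)$ is an eigenfunction of $T\times T$. So the class of its divisor is the first Chern class of a character \cite[Theorem 2.1]{br1}. We write this class as $y(\chi)-t(\chi)$, where $y(\chi)$ comes from the left torus and $t(\chi)$ from the right one. Computing the divisor on $G$, and on $X$ by (X1), we get
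\begin{align}
\textstyle\sum_i\langle\chi,\alpha_i^\vee\rangle\xi_{s_i}&=y(\chi)-t(\chi)\quad\text{in }\cH,\label{divG}\\
\textstyle\sum_i\langle\chi,\alpha_i^\vee\rangle\eta_{s_i}&=\Phi(\ell(\chi))-t(\chi)\quad\text{in }A_T^*(X).\label{divX}
\end{align}
We make $\cH$ an $S$-algebra by means of $y$. It is then free with basis $(\xi_w)$, and $\xi_b\xi_{b'}=\sum_dc_{bb'}^d\xi_d$. The $c_{bb'}^d\in S$ are the equivariant Schubert structure constants of $G/B$, normalized so that $c_{s_is_i}^{s_i}=\alpha_i$.

Finally put
\[
\sigma'_g:=\sum_{m\ge0}(-1)^m\sum_{\substack{g\doteq g_1\cdots g_m\\ g_i\ne1}}\sigma_{g_1}\cdots\sigma_{g_m}\in H,
\]
so that $\sigma'_1=1$, and define
\begin{equation}\label{defr}
r_{uv}^w:=\sum_{u\doteq ab}\ \sum_{v\doteq a'b'}\ \sum_{d,g:\ d\doteq gw}\sigma_a\,\sigma_{a'}\,\sigma'_g\ \vartheta(c_{bb'}^d)\ \in\ H\otimes\cp.
\end{equation}

\begin{theorem}\label{eq}
The ring $A_T^*(X)$ is a free $R$-module with basis $(\eta_v)_{v\in W}$. The elements $r_{uv}^w$ lie in $R$, and
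\[
\eta_u\eta_v=\sum_{w\in W}r_{uv}^w\,\eta_w.
\]
\end{theorem}

\begin{proof}
\emph{Restriction to the closed orbits.} Let $\kappa$ be a maximal cone. Then $A_T^*(X_\kappa)=H\otimes\cH$ is free over $H\otimes S$ with basis $(\xi_b)$. By (X4),
\begin{equation}\label{res}
\eta_v|_{X_\kappa}=\sum_{v\doteq ab}\sigma_a\xi_b,\qquad\text{and hence}\qquad\xi_d=\sum_{d\doteq gw}\sigma'_g\,\eta_w|_{X_\kappa}.
\end{equation}
The second formula is obtained by inverting the first, which is unitriangular. So the $\eta_v|_{X_\kappa}$ also form a basis over $H\otimes S$. From \eqref{divG}, \eqref{divX} and \eqref{res} we get
\begin{equation}\label{resl}
\Phi(\ell(\chi))|_{X_\kappa}=\bar\chi+y(\chi).
\end{equation}

Let $(\chi_\rho)_{\rho\in\kappa}$ be the basis of characters dual to $(v_\rho)_{\rho\in\kappa}$. Define an $H$-algebra homomorphism $\beta_\kappa:H\otimes\cp\to H\otimes S$ by sending $x_\rho$ to $\bar\chi_\rho+y(\chi_\rho)$ if $\rho\in\kappa$, and to $0$ otherwise. By \eqref{resl} and Lemma \ref{rees}(i), $\Phi(a)|_{X_\kappa}=\beta_\kappa(a)$ for $a\in R$. Moreover $\beta_\kappa\vartheta(\chi)=y(\chi)$.

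The map $\beta_\kappa$ restricts to an isomorphism on $H[x_\rho:\rho\in\kappa]$, and every cone lies in a maximal one. Hence the $\beta_\kappa$ are jointly injective. It follows that the $\eta_v$ are linearly independent over $R$.

\medskip
\emph{Generation.} Let $\nu$ be a general regular antidominant cocharacter, acting on $X$ on the left. Every component of its fixed locus contains a $T\times T$-fixed point. By (X3) it therefore meets one of the varieties
\[
Y_{w,\kappa}:=\{wB\}\times B^-\backslash G\subseteq X_\kappa.
\]
Write $w^{-1}\nu=\sum_{\rho\in\kappa}n_\rho v_\rho$; all $n_\rho$ are nonzero as $\nu$ is general. The weights of $\nu$ normal to $Y_{w,\kappa}$ are of two kinds. There are the weights on $T_{wB}(G/B)$, which are nonzero, and of which $l(w)$ are negative. There are also the weights $-n_\rho$ in the directions normal to the $D_\rho$, $\rho\in\kappa$. Hence the $Y_{w,\kappa}$ are exactly the fixed components.

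Let $C$ be the set of points $x$ with $\lim_{u\to0}\nu(u)x\in Y_{w,\kappa}$. By the theorem of Bia{\l}ynicki-Birula (see \cite[Theorem 3.1]{br1}), $C$ is an affine space bundle over $Y_{w,\kappa}$. Furthermore $X$ has a filtration by closed subsets whose successive differences are these cells. All of this is equivariant for the right action of $T$.

Let $\tau=\{\rho\in\kappa:n_\rho>0\}$. Then $C$ has codimension $l(w)+\dim\tau$. The weights normal to $X_\tau$ are negative, so $C\cap X_\tau$ has the same dimension as $C$. Thus $C\subseteq X_\tau$. If $i\in D(w)$, then
\[
\sum_\rho n_\rho\langle\alpha_i,v_\rho\rangle=\langle w\alpha_i,\nu\rangle>0.
\]
Since the $v_\rho$ are dominant, $\langle\alpha_i,v_\rho\rangle>0$ for some $\rho\in\tau$. Hence $D(w)\subseteq I(\tau)$, and the cell $B^-wP/P$ has codimension $l(w)$ in $G/P$, where $P=P_{I(\tau)}$. By equivariance, $C$ lies in the preimage of this cell under $p_\tau$. The preimage is irreducible and has the same dimension as $C$. Therefore
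\[
[\overline C]=\Phi(\sigma_wx_\tau).
\]

Restriction is an isomorphism $A_T^*(C)\simeq A_T^*(Y_{w,\kappa})=\cH$. By \eqref{res} and \eqref{resl}, it sends $\eta_v|_C$ to $\xi_v$ and $\Phi(\ell(\chi))|_C$ to $y(\chi)$. So $N:=\sum_v\Phi(\cp)\eta_v$ surjects onto $A_T^*(C)$. By the localization sequence and induction along the filtration, $A_T^*(X)$ is the sum of the groups $[\overline C]\cdot N$. Hence the $\eta_v$ generate $A_T^*(X)$ over $R$.

\medskip
\emph{Products.} We can now write $\eta_u\eta_v=\sum_wr_w\eta_w$ with $r_w\in R$. On $X_\kappa$ we expand the product by the first formula in \eqref{res}, multiply the classes $\xi_b$, and apply the second formula. This gives $\beta_\kappa(r_w)=\beta_\kappa(r_{uv}^w)$ for every $\kappa$. So $r_w=r_{uv}^w$.
\end{proof}

\subsection{The ordinary Chow ring}

\begin{theorem}\label{ord}
The ring $A^*(X)$ is the quotient of the polynomial ring $R[\eta_v:v\in W]$ by the relations
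\[
\eta_1=1,\qquad\eta_u\eta_v=\sum_{w}r_{uv}^w\,\eta_w,\qquad\sum_\rho\langle\chi,v_\rho\rangle x_\rho=\sum_i\langle\chi,\alpha_i^\vee\rangle\eta_{s_i},
\]
where $u,v\in W$ and $\chi$ runs over a basis of the characters of $T$.
\end{theorem}

\begin{proof}
By Theorem \ref{eq}, the first two families of relations present $A_T^*(X)$. By \cite[Corollary 2.3]{br1}, $A^*(X)$ is the quotient of $A_T^*(X)$ by the ideal generated by the $t(\chi)$. By \eqref{divX}, these give the third family.
\end{proof}

\begin{example}
Let $G=PGL_2$ or $SL_2$. There is one ray, and $\ell(\alpha)=mx$ with $m=1$ or $m=2$ respectively. Putting $\lambda=x\sigma_s$, we have $R=\bz[x,\lambda]/(\lambda^2)$. With $\eta=\eta_s$, formula \eqref{defr} gives $\eta^2=m(x\eta-\lambda)$. For $PGL_2$ the last relation is $x=2\eta$, and we obtain $\bz[\eta]/(\eta^4)=A^*(\bp^3)$. For $SL_2$ it is $x=\eta$, and we obtain $\bz[\eta,\lambda]/(\eta^2-2\lambda,\lambda^2)$, the Chow ring of the quadric threefold.
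\end{example}

\section{Appendix}

\subsection{Classes supported on a degeneracy locus}

Let $\ce$ be a vector bundle of rank $n$ on a smooth variety $Z$. Let $p:\bp(\ce)\to Z$ be the projection and $\zeta=c_1(\co(1))$. The class $p_*\zeta^{n-1+i}$ is the coefficient of $t^i$ in $c_t(\ce)^{-1}$. Hence, for indeterminates $a_1,\ldots,a_n$,
\begin{equation}\label{segre}
1+\sum_{j\ge1}p_*\Big(\zeta^{j-1}\prod_i(a_i+\zeta)\Big)t^j=\frac{\prod_i(1+ta_i)}{c_t(\ce)}.
\end{equation}

Let $\varphi:\ce\to\cf$ be a map of bundles of rank $n$ which is an isomorphism outside a closed subset $D$. The composite $\co(-1)\to\ce\to\cf$ is a section of $\cf\otimes\co(1)$ on $\bp(\ce)$, whose zero scheme lies over $D$. Let $\mathbf{Z}(\varphi)$ be its localized top Chern class \cite[\S14.1]{f}. We define
\begin{equation}\label{defz}
z_j(\varphi):=p_*\big(\zeta^{j-1}\cap\mathbf{Z}(\varphi)\big)\in A_*(D),\qquad z(\varphi):=\sum_{j\ge1}z_j(\varphi)t^j.
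\end{equation}
These classes commute with refined pull-back \cite[Proposition 14.1]{f}. If $\iota$ is the inclusion of $D$, then \eqref{segre} gives
\begin{equation}\label{pushz}
1+\iota_*z(\varphi)=c_t(\cf-\ce).
\end{equation}
The map $\iota_*$ need not be injective, and in Section 2 we need identities in $A_*(D)$ itself.

\begin{lemma}\label{mult}
If $\varphi:\ce\to\cf$ and $\psi:\cf\to\cg$ are isomorphisms outside $D$, then
\[
z(\psi\varphi)=z(\varphi)+c_t(\cf-\ce)\cap z(\psi)\quad\text{in }A_*(D)[[t]].
\]
\end{lemma}

\begin{proof}
First let $Z$ be the space of pairs of $n\times n$ matrices, let $D=\{\det\psi\varphi=0\}$, and work equivariantly for $\Gamma=GL_n^3$. By \eqref{pushz} the two sides have the same image in $A^*_\Gamma(Z)$. So it suffices to show that $A_*^\Gamma(D)\to A^*_\Gamma(Z)$ is injective. This is a standard argument (compare \cite{fr}).

The points of $Z$ are representations $N$ of a quiver of type $A_3$, so $\Gamma$ has finitely many orbits. The stabilizer $\mathrm{Aut}(N)$ is the semidirect product of a unipotent group with a product of general linear groups. Hence $A^*_\Gamma(O)$ is a polynomial ring over $\bz$ for every orbit $O$. The normal space to $O$ at $N$ is $\mathrm{Ext}^1(N,N)$. Indecomposable representations have no self-extensions, so the centre of the product of general linear groups has no zero weight on this space. Thus the top Chern class $e_O$ of the normal bundle is nonzero.

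Let $0\ne\gamma\in A_*^\Gamma(D)$. Choose a minimal closed invariant subset $D'\subseteq D$ such that $\gamma$ comes from a class $\gamma'$ on $D'$, and an orbit $O$ which is open in $D'$. By minimality, $\gamma'|_O\ne0$. The image of $\gamma$ in $A_\Gamma^*(Z)$ restricts on $O$ to $e_O\cdot\gamma'|_O\ne0$. This proves the injectivity.

In general, the equivariant identity gives the same identity on the total space of $\mathrm{Hom}(\ce,\cf)\oplus\mathrm{Hom}(\cf,\cg)$. We pull it back along the section $(\varphi,\psi)$.
\end{proof}

\begin{lemma}\label{elem}
Let $D$ be a smooth divisor. Suppose that locally $\varphi=\mathrm{diag}(1,\ldots,1,s,\ldots,s)$, where $s$ is an equation of $D$ and occurs $r\ge1$ times. Let $\nu_1,\ldots,\nu_r$ be the Chern roots of $N=\ker(\varphi|_D)$. Then $z(\varphi)$ is obtained by substituting $c_1(\co_D(D))$ for the indeterminate $x$ in
\[
\frac1x\Big(\prod_{i=1}^r\frac{1+t(\nu_i+x)}{1+t\nu_i}-1\Big).
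\]
\end{lemma}

\begin{proof}
The local form shows that the zero scheme of $\co(-1)\to\cf$ is the smooth variety $\bp(N)$, and that the cokernel of $\varphi|_D$ is $N(D)$. In $K$-theory the normal bundle of $\bp(N)$ is $(\ce/N)\otimes\co(1)+\co(D)$. So the excess bundle has the class of $\mathcal{T}\otimes\co(D)$, where $\mathcal{T}=(N\otimes\co(1))/\co$. Put $g(x)=\sum_ic_{r-1-i}(\mathcal{T})x^i$. By the excess intersection formula, $\mathbf{Z}(\varphi)=g(c_1(\co(D)))\cap[\bp(N)]$. Now $x\,g(x)=\prod_i(\nu_i+x+\zeta)$ in $A^*(\bp(N))[x]$, and the lemma follows from \eqref{segre} for the bundle $N$.
\end{proof}

\subsection{Relations on an iterated blow-up}

\begin{lemma}\label{blow}
Let $Z$ be smooth and $\iota:D\to Z$ a closed subset. Let $\pi:\widetilde Z\to Z$ be a composite of blow-ups along smooth centres lying over $D$, and let $\epsilon$ be the inclusion of $\widetilde D=\pi^{-1}(D)$. Suppose that $a\in A^*(Z)$ and $\gamma\in A_*(\widetilde D)$ satisfy $\pi^*a+\epsilon_*\gamma=0$. Then $a=\iota_*z$ and $\gamma=-\pi^!z$ for some $z\in A_*(D)$.
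\end{lemma}

\begin{proof}
We first show that a class $\gamma_0\in A_*(\widetilde D)$ vanishes if $\epsilon_*\gamma_0=0$ and $\pi_*\gamma_0=0$ in $A_*(D)$. By induction on the number of blow-ups, we may assume that there is only one, with centre $C$ and exceptional divisor $\widetilde C$. The sequence
\[
A_*(\widetilde C)\to A_*(C)\oplus A_*(\widetilde D)\to A_*(D)\to0
\]
is exact \cite[Example 1.8.1]{f}. So $\gamma_0$ comes from a class on $\widetilde C$ whose push-forwards to $C$ and to $\widetilde Z$ both vanish. Such a class is zero by \cite[Proposition 6.7]{f}.

Now put $z=-\pi_*\gamma$. Pushing the given relation forward to $Z$ gives $a=\iota_*z$. The class $\gamma_0=\gamma+\pi^!z$ satisfies $\epsilon_*\gamma_0=\epsilon_*\gamma+\pi^*a=0$. It also satisfies $\pi_*\gamma_0=0$, since $\pi_*\pi^!z=z$ by the projection formula. Hence $\gamma_0=0$.
\end{proof}

\end{document}
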